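# Monodromy of real Enriques surfaces and the Pontrjagin–Viro form

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real Enriques surface of elliptic or parabolic type, we determine which permutations of the components of each half of the real part are realized by deformations and automorphisms. When the Pontrjagin–Viro form is defined, it is the only obstruction, with exactly ten exceptional deformation classes. When it is not defined, there is no obstruction outside an explicit list. Together with the known hyperbolic case, this gives the monodromy groups of all real Enriques surfaces.

## Introduction

The real part $E_{\mathbb R}$ of a real Enriques surface $E$ consists of two *halves*, which come from the two lifts of the real structure to the covering $K3$-surface. The surface is of *hyperbolic*, *parabolic*, or *elliptic type* if the least Euler characteristic of a component is negative, zero, or positive. In [D], Degtyarev introduced the Pontrjagin–Viro form $\mathcal P$, which is defined for all $M$-surfaces and some others. He proved that a form occurs on a real Enriques surface if and only if it satisfies certain congruences. By [DIK], the form determines the deformation class.

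These results treat the form up to isomorphism. They do not tell whether a *prescribed* matching of the components of two surfaces is achieved by a deformation. That is governed by the *monodromy group* $\operatorname{Mon}E$: the permutations of the components that preserve each half and are realized by deformations and automorphisms. It lies in the group $\operatorname{Sym}E$ of permutations preserving each half and the topological types. If $\mathcal P$ is defined, it lies in the subgroup $\operatorname{Aut}\mathcal P\subset\operatorname{Sym}E$ induced by the homeomorphisms preserving $\mathcal P$.

Erdoğan Demir [E1] calculated $\operatorname{Mon}E$ for the hyperbolic type and left the other two types open. These are the types where $\mathcal P$ is needed to separate the $M$-surfaces. As far as I know, the only further cases considered are those with a half $S_1$ or $2V_2$, in her thesis [E2]. They are included below with no claim of priority.

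The result of this paper is the following (see Theorems 6.1.1 and 6.2.1).

*Let $E$ be of elliptic or parabolic type. If $\mathcal P$ is defined, then $\operatorname{Mon}E=\operatorname{Aut}\mathcal P$, except for nine deformation classes where the index is $2$ and one where it is $4$. If $\mathcal P$ is not defined, then $\operatorname{Mon}E=\operatorname{Sym}E$, except for the classes in Table 2, where the group is given.*

Thus, outside ten classes, each solution of Degtyarev's congruences on a real part with numbered components is realized by exactly one deformation class of surfaces with numbered components.

The proof uses the unnumbered classification of [DIK] and the tables of [D]. Donaldson's trick and the use of double planes and quadrics also come from these works. Contracting components by passing to a face of the period chamber is a known method for $K3$-surfaces, cf. [DI]. Here it shows that projective planes can be moved freely between the halves, which leaves few cases to consider.

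**Contents.** Section 1 sets up the deformation theory, and Section 2 describes the obstructions. Section 3 constructs symmetric models. Sections 4 and 5 treat the two families that need finer invariants. The results are assembled in Section 6.

**Notation.** We write $S$, $S_1$, $V_p$ for the sphere, the torus, and $\#_p\mathbb{RP}^2$, and $+$ for disjoint union. Halves are enclosed in braces and quarters in parentheses. In $\{F_1\}\{F_2\}+nV_1$, the last $n$ components are distributed between the halves arbitrarily. A bar denotes complex conjugation, $\Gamma$ is the conic $x_0^2+x_1^2+x_2^2=0$, and $D_8$ is the dihedral group of order $8$. Homology has coefficients $\mathbb Z/2$ unless stated otherwise.

## 1. Actions of the Klein group

### 1.1. Basic concepts

Let $G=\{1,\tau_1,\tau_2,\tau_3\}\cong(\mathbb Z/2)^2$. A *$G$-surface* is a $K3$-surface $X$ with a hyperkähler structure $I_1,I_2,I_3$ and an isometric $G$-action without common fixed points, such that $\tau_i$ is holomorphic for $I_i$ and anti-holomorphic for the other two structures. Its *parts* are the disjoint surfaces $F_i=(\operatorname{Fix}\tau_i)/G$.

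If $F_3=\varnothing$, then $E=(X,I_3)/\tau_3$ is a real Enriques surface with halves $F_1,F_2$. Every real Enriques surface arises in this way, and the auxiliary Kähler class is chosen from a convex set. Two $G$-surfaces with numbered components are *equivalent* if they are related by deformations and isomorphisms preserving the numbering.

### 1.2. Donaldson's trick (see [DIK], [E1])

Let $F_1\ne\varnothing$. Then $Y=(X,I_1)/\tau_1$ is a real rational surface. The branch curve $B\in|-2K_Y|$ is nonsingular and has no real points, and
$$F_1=B/\mathrm{conj},\qquad Y_{\mathbb R}=F_2\cup F_3,\qquad K_Y^2=-\chi(F_1).$$
A real equation $\beta$ of $B$ is a section of the square of a real line bundle. Hence it has a sign at each real point, and this sign separates $F_2$ from $F_3$. Conversely, $Y$ and $\beta$ (up to a positive factor) determine a $G$-surface up to a convex choice. So monodromy can be calculated on pairs $(Y,\beta)$. When $Y_{\mathbb R}=\varnothing$, we have to keep track of the sign of $\beta$.

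We also use singular models. Nodes of a $K3$-surface can be smoothed independently and in families. A solitary node $x^2+y^2+z^2=0$ of $Y$ off $B$ is understood to be smoothed to a sphere. All other singular points of $Y$, and then those of the pull-back of $B$, are resolved.

### 1.3. Contraction of components

**1.3.1. Lemma.** *Let $X$ be a $G$-surface with no part $2V_2$. Choose either one component $V_1$ or any set of components $S$. Then $X$ degenerates to a $G$-surface $X_0$ whose only singularities are the nodes obtained by contracting the spheres over the chosen components. Two numbered surfaces are equivalent if and only if their corresponding contractions are equisingularly equivalent.*

*Proof.* We use the Torelli theorem and the surjectivity of the period map for orbifold metrics [KT]. Let $\Lambda=H^2(X;\mathbb Z)$. Decompose $\Lambda\otimes\mathbb R=\Lambda_0\oplus\dots\oplus\Lambda_3$ into eigenspaces, with $\Lambda_0$ fixed by $G$ and $\Lambda_i$ fixed by $\tau_i$, and write $v=v_0+\dots+v_3$. A *root* is a vector of $\Lambda$ of square $-2$, and an *$i$-root* is a root fixed by $\tau_i$.

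The Kähler class $\omega_i$ lies in a chamber $C_i$ cut out by the $i$-roots in the positive cone of the hyperbolic space $\Lambda_i$. The marked deformations of $X$ correspond, up to scaling, to the triples in $C_1\times C_2\times C_3$ orthogonal to no root. A triple orthogonal to some roots gives a singular surface with these roots as vanishing cycles. Since no part is $2V_2$, the components are recognized by the classes of their preimages.

Let $\Sigma$ be the set of classes of the chosen spheres. Those in $\operatorname{Fix}\tau_i$ form a subset $\Sigma_i$ and are disjoint irreducible curves on $(X,I_i)$. The reflection in such a curve permutes the other effective roots. Hence the projection of $\omega_i$ to $\Sigma^\perp$ is positive on all effective $i$-roots outside $\Sigma_i$. The vectors of the positive cone with this property therefore form a nonempty convex open subset $\Phi_i\subset\Lambda_i\cap\Sigma^\perp$, a face of $C_i$.

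Equivalences respect $\Phi=\Phi_1\times\Phi_2\times\Phi_3$. It suffices to show that no root $v\notin\pm\Sigma$ cuts out a subset of codimension $\le1$ in $\Phi$. Then the triples giving $X_0$ form a nonempty connected set. The converse implication follows by smoothing the nodes.

Suppose that $v$ is such a root. By the definition of $\Phi$, it is not an $i$-root for any $i$. Together with $\Sigma$ it spans a negative definite lattice. Thus
$$v=v'+\tfrac12\sum_{s\in A}\pm s,\qquad v'\perp\Sigma,\quad A\subset\Sigma,\quad |A|\le4,$$
and $v'=0$ if $|A|=4$. The codimension assumption means that two of $v_1',v_2',v_3'$ vanish, so $v'$ is fixed by some $\tau_i$. If $|A|=4$, choose $i$ with $A\cap\Sigma_i\neq\varnothing$.

*Case 1: the chosen components are spheres.* Let $m\le3$ be the number of pairs of spheres interchanged by $\tau_i$ that have exactly one member in $A$. Reducing $v-\tau_iv$ modulo $\mathbb Z\Sigma$, we see that the sum $\frac12\sum(s+\tau_is)$ over these pairs is integral. It is $G$-invariant and has square $-m$. As $\Lambda$ is even and has no $G$-invariant roots, $m=0$. Reflections in $\Sigma$ now turn $v$ into an $i$-root, a contradiction.

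*Case 2: $\Sigma=\{s\}$, say with $s\in\Lambda_1$.* Then $A\neq\varnothing$ and $i\ne1$. Say $i=2$ and $v=\frac12s+v_0+v_2$. The integral vectors $2v_0=v+\tau_3v$ and $2v_2=v-\tau_1v$ are fixed by $\tau_2$ and orthogonal to a point of $\Phi$, so neither is a root. Their squares add up to $-6$, and $v_2\ne0$. Hence $v_0=0$ and $s=v+\tau_1v$. A generic triple in $C_1\times C_2\times C_3$ with $\omega_2\cdot v=0$ gives a nonsingular surface. For its structure $I_1$, both $v$ and $\tau_1v$ are effective. This is impossible, since $s$ is an irreducible rigid curve. ∎

Let the contracted component be $V_1\subset F_1$. For the structure $I_3$, the node is $x^2+y^2+z^2=0$, with $\tau_1$ the conjugation and $\tau_3=-1$. The smoothing $x^2+y^2+z^2=\varepsilon$ gives $V_1\subset F_1$ for $\varepsilon>0$ and $V_1\subset F_2$ for $\varepsilon<0$. We call this passage, between any two parts, a *flip*. Likewise, a contracted component $S$ is *removed* by smoothing its nodes in the opposite direction. Under its hypothesis, the lemma gives the following.

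**1.3.2. Corollary.** *(1) A flip is a bijection between equivalence classes of numbered surfaces. In particular, if all components $V_1$ lie in one part and some of them are flipped to another, the new monodromy group is the stabilizer of the flipped set.*

*(2) If $E'$ is obtained from $E$ by removing a sphere, the stabilizer of this sphere in $\operatorname{Mon}E$ is contained in $\operatorname{Mon}E'$.*

### 1.4. The deformation classification

A surface in a $4$-manifold has *type* $\mathrm I_0$, $\mathrm I_u$, or $\mathrm{II}$ if its class is $0$, $w_2$, or neither.

**1.4.1. Theorem** (see [DK1], [DK2], [DIK], and the survey [DK3]). *Up to the order of the halves, the real parts of elliptic and parabolic type are obtained by removing spheres from the following:*

- *$\{aS\}\{bS\}+4V_1$ with $a+b=2$, and $\{aS\}\{bS\}+2V_1$ with $a+b=4$;*
- *$\{V_2+aS\}\{bS\}+2V_1$ with $a+b=3$, and $\{V_2+aS\}\{V_2+bS\}$ with $a+b=4$;*
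- *$\{aS\}\{bS\}$ and $\{V_2+aS\}\{bS\}$ with $(a,b)=(4,1),(2,2),(1,4)$;*
- *$\{2V_2\}\{4S\}$, $\{S_1\}\{4S\}$, $\{S_1\}\{V_2+4S\}$, $\{S_1\}\{2V_2\}$, $\{S_1\}\{S_1\}$.*

*The decomposition into halves determines the deformation class, except for:*

1. *$M$-surfaces, where the additional invariant is $\mathcal P$;*
2. *$E_{\mathbb R}=2V_1+4S$ and $E_{\mathbb R}=2S_1$;*
3. *other surfaces with a half $F_2=4S$, where the additional invariants are the types of $F_2$ in $E$ and in $X/\tau_1$;*
4. *$2V_1+3S$, $\{2S\}\{2S\}$, and $\{V_2+4S\}\{\varnothing\}$, where each decomposition gives two classes, which differ by the type of $E_{\mathbb R}$ in $E$.*

*Remark.* The preliminary count in [D] has only one class for each of $\{V_2\}\{4S\}$ and $\{2S\}\{2S\}$. The second classes, on which $\mathcal P$ is not defined, are constructed below.

## 2. Two obstructions

### 2.1. The Pontrjagin–Viro form

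We recall the facts needed from [D, Sections 3–5 and 7]. The form $\mathcal P$ is defined if and only if $w_2(E/\mathrm{conj}\smallsetminus E_{\mathbb R})=0$, that is, some union of components is characteristic in $E/\mathrm{conj}$. Each half then splits into two *quarters*. The characteristic unions are the surfaces $F_{ij}$, $i,j=1,2$, formed by the $i$-th quarter of $F_1$ and the $j$-th quarter of $F_2$.

The form $\mathcal P$ amounts to this splitting together with quadratic forms $q_{ij}\colon H_1(F_{ij})\to\mathbb Z/4$. On a component of $F_1$ one has $q_{i2}=-q_{i1}$, and similarly for $F_2$. (If $F_2=\varnothing$, the index $j$ numbers the two extensions of $\mathcal P$ from $\operatorname{Ker}w_1$.) The Brown invariants satisfy
$$\chi(F_{ij})-\operatorname{Br}q_{ij}\equiv2+\tfrac14\chi(E_{\mathbb R})\pmod 8.\tag{$*$}$$
Every solution is realized, and it determines the deformation class. The solutions are listed in [D, Tables 1, 2, 4] by their quarters and the value $\mathcal P(w_1)\in\{0,2\}$ on the class $w_1(V_2)$.

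**2.1.1. Lemma.** *Suppose that $\operatorname{Mon}E=\operatorname{Aut}\mathcal P$ for all surfaces that have $\mathcal P$ and a given decomposition into halves. Then the same holds after any redistribution of the components $V_1$.*

*Proof.* A flip does not change $E/\mathrm{conj}\smallsetminus E_{\mathbb R}$, so it preserves the existence of $\mathcal P$. A component $V_1$ contributes $2$ to the left side of $(*)$ for exactly one pair $(i,j)$ and $0$ for the other three. In either half, this pair determines its quarter and its sign. Hence the number $N$ of forms on the numbered real part does not depend on the distribution. By 1.3.2, neither does the number $N'$ of classes of numbered surfaces having $\mathcal P$. The stated property is equivalent to $N=N'$. ∎

**2.1.2. Lemma.** *Let $\mathcal P$ be defined, and let $Q\subset B$ be the preimage of a quarter of $F_1$. Then $e\cdot Q\equiv e^2+e\cdot\bar e\pmod2$ for all $e\in\operatorname{Pic}Y$.*

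*Proof.* The image of $e$ in $Y/\mathrm{conj}=E/\mathrm{conj}$ has square $e^2-e\cdot\bar e$. Intersect it with a surface $F_{ij}$ containing the given quarter. The transfer of this quarter to $Y$ is $[Q]$, and the transfer of a component of $Y_{\mathbb R}$ is zero. ∎

### 2.2. Polygons

Let $F_1=V_2+aV_1+bS$ with $k=a+2b>0$. Then $B$ consists of a curve $B_0$ of genus one and $k$ rational curves. The surface $Y$ is obtained from a rational elliptic surface $Y'$ by resolving the singular points of a reduced fiber $B_\infty$, and $B_0\in|-K_{Y'}|$ is another fiber. If $k\ge5$, the fiber $B_\infty$ is a $k$-gon (see [AN], [DIK]). This structure is canonical.

Since $B_0$ has no real points, $Y'_{\mathbb R}$ is orientable and $Y'$ has no real section. If $a>0$, the polygon has a real side. If $F_2$ is nonorientable, it has a real vertex. In both cases conjugation acts on it as a reflection, so the components of $F_1$ other than $V_2$ form a *chain*, which monodromy preserves up to reversal. Otherwise conjugation acts as the half-turn.

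**2.2.1. Proposition.** *With a suitable numbering of the spheres of $F_1$, the group $\operatorname{Mon}E$ is:*

1. *generated by the reversal of the chain, for $\{V_2+2V_1+3S\}\{\varnothing\}$;*
2. *trivial, for $\{V_2+4S\}\{V_2\}$;*
3. *$\mathfrak S_3$, for $\{V_2+3S\}\{F_2\}$ with $F_2=\varnothing$, $S$, or $S_1$;*
4. *$\langle(13),(24)\rangle$ for $\{V_2+4S\}\{F_2\}$ with $F_2=\varnothing$ or $S_1$, and $\langle(13)\rangle$ with $F_2=S$.*

*Proof.* In (2), apply 2.1.2 to the exceptional curves over the imaginary vertices. It shows that the quarters alternate along the chain. The reversal would interchange the quarters, whereas only one of them contains $V_2$.

In the other cases let $M=E_8/A_{k-1}$, where $E_8=B_0^\perp/B_0$ and $A_{k-1}$ is spanned by the sides. The group $M$ maps onto the Mordell–Weil group [OS]. It acts on $Y'$ by translations, rotating the polygon through a homomorphism $\rho\colon M\to\mathbb Z/k$. Galois invariant elements act by real automorphisms. For any section $x_0$, the fiberwise involution $\iota\colon x\mapsto x_0+\bar x_0-x$ is also real, and it reflects the polygon. All these automorphisms preserve $\beta$.

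In (3), $M=A_2^*\oplus A_1^*$ and $\rho$ is the projection to the discriminant group. Conjugation acts trivially on this group. So it acts on $A_2^*$ as the identity or a root reflection, and fixes a vector outside $A_2$. This gives a $3$-cycle, and $\iota$ gives a transposition.

Let $k=8$. If $A_7$ were primitive in $E_8$, the sections would form a copy of $\mathbb Z$, mapped to the sides by reduction modulo $8$. Conjugation would act as $n\mapsto c-n$, with $c$ odd because there is no real section. This is neither the half-turn nor a reflection with an invariant side. Hence $A_7$ is imprimitive, $A_7^\perp=A_1$, and
$$M=\mathbb Zp\oplus(\mathbb Z/2)q,\qquad\rho(p)=2,\quad\rho(q)=4.$$
The element $q$ is invariant, and in (1) it reverses the chain.

In (4), the spheres are the sides modulo $4$. The sections meet only every second side, say the even ones. Thus $\operatorname{Mon}E\subset\langle(13),(24)\rangle$, and $\iota$ realizes $(13)$. Let conjugation act on $M/q$ as $\epsilon=\pm1$. The Lefschetz formula gives $\chi(F_2)=1-\epsilon$. If $\epsilon=1$, then $p$ is invariant, since $\rho$ is, and it realizes $(13)(24)$. If $F_2=S$, the integral class of $F_2$ generates $A_7^\perp$, so its product with $p$ is odd. The parity of the intersection of a section with $F_2$ then distinguishes the spheres $2$ and $4$. ∎

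## 3. Symmetric models

### 3.1. Pencils with four real base points

Let $Z$ be the plane, or the hyperboloid $\mathbb P^1\times\mathbb P^1$ with coordinates $(u,t)$. Take a real pencil $\langle g_1,g_2\rangle$ of conics, respectively of curves of bidegree $(2,1)$, with four distinct real base points. For a generic imaginary member $g$, let $Y$ be given by $w^2=-g\bar g$. Its real points are four solitary nodes.

Let $B$ be the pull-back of two lines $L,L'$, which on the hyperboloid are of the form $t=\mathrm{const}$. We require that $L\cap L'$ contain no base point, and that the base points off $L\cup L'$ lie in one component of $Z_{\mathbb R}\smallsetminus(L\cup L')$. These points give the spheres of $F_2$. The choices of $g$ form a connected set up to conjugation. Hence, if $F_2\ne\varnothing$, each symmetry of the base points and lines gives an element of $\operatorname{Mon}E$.

Suppose that the lines are real. Each base point on a line contributes $V_1$ to $F_1$. A line through $0$, $1$, or $2$ base points itself contributes $V_2$, $V_1$, or $S$, which we call its *main component*. The result is an $M$-surface.

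**3.1.1. Lemma.** *(1) The two main components lie in different quarters if $Z$ is the plane. They lie in the same quarter if $Z$ is the hyperboloid and $F_2\ne\varnothing$.*

*(2) If $L$ contains no base point, $\mathcal P(w_1)$ is the degree modulo $4$ of $g_1/g_2\colon L_{\mathbb R}\to\mathbb{RP}^1$.*

*Proof.* (1) Apply 2.1.2. On the plane, let $e$ be an exceptional curve over $L\cap L'$, so that $e\cdot\bar e=0$. On the hyperboloid, let $e$ be a component of a singular fiber of $u$ at a sphere of $F_2$, so that $e\cdot\bar e=1$. In both cases $e$ is a $(-1)$-curve meeting $B$ once over each main component.

(2) After the smoothing, the branch curve of $Y\to Z$ is dividing, with halves $P^\pm$ close to $g=0$ and $\bar g=0$. The circle $L_{\mathbb R}$ gives a two-sided nonseparating loop in $V_2$, which is dual to $w_1$. By [D, Proposition 6.4.5], the value of $\mathcal P$ on it is $\#(L^+\cap P^+)-\#(L^+\cap P^-)$, where $L^+$ is a half of $L$. By the argument principle, this is the stated degree. ∎

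### 3.2. $M$-surfaces

**3.2.1. Proposition.** *Let $E$ be an $M$-surface of elliptic or parabolic type, other than $\{V_2+3S\}\{\varnothing\}+2V_1$ and $\{V_2+4S\}\{V_2\}$. Then $\operatorname{Mon}E=\operatorname{Aut}\mathcal P$.*

*Proof.* By 2.1.1, we may put all components $V_1$ into one half. We choose the half containing $V_2$ or, if there is none, a half containing a sphere. We go through the remaining entries of [D, Tables 1, 2].

The order of $\operatorname{Aut}\mathcal P$ is read from $(*)$. For example, in row 6 of Table 1 the two components $V_1$ must have opposite signs. Interchanging the quarters of $F_2$ reverses the signs, so its spheres are transposed if and only if the components $V_1$ are.

The group $\operatorname{Aut}\mathcal P$ is trivial for $\{V_2+2V_1+2S\}\{S\}$ and $\{V_2+2S\}\{V_2+2S\}$. For $\{V_2+4S\}\{S_1\}$ it has order $4$, and 2.2.1(4) applies.

*Case 1: the classes in Table 1.* We use 3.1, with $L'$ the line at infinity. The model belongs to the stated class by 3.1.1, and the listed symmetries generate a group of the required order. In row 1, the projective symmetries form a group $D_8$ acting faithfully on the base points, and a subgroup of index at most $2$ preserves the sign of $\beta$.

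**Table 1.** Models of $M$-surfaces

| | Quarters | $\mathcal P(w_1)$ | Order of $\operatorname{Aut}\mathcal P$ | $g_1,\ g_2$ | $L$ | Symmetries |
|---|---|---|---|---|---|---|
| 1 | $\{(2V_1+S)(2V_1+S)\}\{\varnothing\}$ | | 4 | $xy-1,\ x-y$ | $x=y$ | see above |
| 2 | $\{(3V_1)(V_1+S)\}\{(S)\}$ | | 2 | same | $x+y=2$ | $(y,x)$ |
| 3 | $\{(V_2+2V_1)(S)\}\{(S)(S)\}$ | 2 | 2 | same | $x+y=3$ | $(y,x)$ |
| 4 | same | 0 | 2 | same | $x-y=1$ | $(-y,-x)$ |
| 5 | $\{(V_2+S)(2V_1)\}\{(2S)\}$ | 2 | 4 | $tu,\ u^2-1$ | $t=1$ | $u\mapsto-u,\ 1/u$ |
| 6 | $\{(V_2+S)(2V_1)\}\{(S)(S)\}$ | 0 | 2 | $tu,\ (u-2)(2u-1)$ | $t=1$ | $u\mapsto1/u$ |
| 7 | $\{(V_2+V_1)(V_1)\}\{(2S)(S)\}$ | 0 | 2 | $t-u^2,\ u(t-1)$ | $t=-1$ | $u\mapsto-u$ |
| 8 | same | 2 | 2 | same | $t=2$ | $u\mapsto-u$ |

*Case 2: $\{(4V_1)(2S)\}\{\varnothing\}$, of order $16$.* On $\mathbb P^1\times\Gamma$, let $B$ be the *grid* formed by four real fibers $\{t_j\}\times\Gamma$ and two conjugate pairs of fibers $\mathbb P^1\times\{\xi\}$. The points $t_j$ can be permuted by $D_8$, and the two pairs can be interchanged. Moving $\xi$ to $\bar\xi$ reverses the sign of $\beta$ and fixes all components, so the sign can always be corrected. We obtain a group of order $16$, which also identifies the class.

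*Case 3: $\{2V_2\}\{4S\}$.* In the two classes with quarters $(V_2)(V_2)$ the orders are $16$ and $12$. Take two lines in the plane close to infinity, and as base points take

(a) the vertices of a square, or

(b) the vertices and the center of an equilateral triangle.

The lines can be interchanged by an isotopy, so we get $D_8\times\mathbb Z/2$ and $\mathfrak S_3\times\mathbb Z/2$.

In the two classes with a quarter $(2V_2)$, the order is $16$ if $\mathcal P(w_1)=0$ and $8$ if $\mathcal P(w_1)=2$. On the hyperboloid, let the real circle of the first factor be $|u|=1$, and let the lines be $t=\pm2$. As base points take, for $j=0,\dots,3$,

(c) $(i^j,\cos(\theta+j\pi/2))$, or

(d) $(i^j,(-1)^j)$.

The cross-ratios of the two coordinates differ, so the pencil has no fixed component. In (c), varying $\theta$ and reflecting $u$ gives $D_8$, and $t\mapsto-t$ interchanges the lines. This gives order $16$. In (d) the pencil is $\langle(t-1)\operatorname{Re}u,(t+1)\operatorname{Im}u\rangle$, so $\mathcal P(w_1)=2$. The maps $(iu,-t)$ and $(1/u,t)$ generate $D_8$.

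*Case 4: $\{V_2+3S\}\{V_2+S\}$.* There are two classes, each of order $2$. Consider
$$w^2=x+y+5-(xy-4)^2,\qquad L=\{x+y=-6\},$$
$$w^2=5-2r-(t+r)^2,\quad r=u+1/u,\qquad L=\{t=-4\},$$
with $L'$ at infinity. In each case the branch curve has two real cusps on $L'$ and no other singular points. The real part consists of two spheres on one side of $L$, one of them containing both cusps.

After resolution, $L'$ gives a hexagon with two real vertices, so the halves are as required. The proof of 3.1.1(1) applies. It shows that $V_2$ and the middle sphere of the chain lie in different quarters in the first model and in the same quarter in the second. Hence both classes are obtained. The symmetries $x\leftrightarrow y$ and $u\mapsto1/u$ reverse the chain. ∎

### 3.3. Some nonmaximal surfaces

**3.3.1. Proposition.** *(1) One has $\operatorname{Mon}E=\operatorname{Sym}E$ for $4V_1+S$, for $\{2V_2\}\{S_1\}$, and for both classes $\{2S\}\{2S\}$.*

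*(2) One has $\operatorname{Mon}E=\operatorname{Aut}\mathcal P$ for $\{V_2+2S\}\{2S\}$, and for $2V_1+3S$ when $\mathcal P$ is defined.*

*Proof.* For $\{4V_1\}\{S\}$, let $B$ consist of four generic plane sections of the ellipsoid without real points. They can be permuted arbitrarily, since degenerate configurations have codimension at least $2$. The other distributions follow from 1.3.2.

For $\{2V_2\}\{S_1\}$, take $w^2=(1-t^2)(u^4+1)$ with $B=\{t=\pm2\}$, and use $t\mapsto-t$.

For $\{V_2+2S\}\{2S\}$, the quarters are $\{(V_2+S)(S)\}\{(S)(S)\}$, so it suffices to transpose the spheres of $F_2$. Resolve the double covering $z^2=t^2x_1^2-x_2^2$ of $\mathbb P^1\times\Gamma$, and let $B$ be the fibers $t=0,1$. The fiber $t=\infty$ contains two disjoint real $(-2)$-curves, which we contract to solitary nodes. The map $z\mapsto-z$ interchanges them.

For $\{2V_1+3S\}\{\varnothing\}$, the order of $\operatorname{Aut}\mathcal P$ is $4$. Take the grid of 3.2 with two of the $t_j$ conjugate. It gives a group of order $4$. Write $X$ as $z^2=p(t)q(\xi)$. The divisor of $z/q$ shows that $[\operatorname{Fix}\tau_1]=0$, so $\mathcal P$ is defined by [D, Lemma 5.2.1].

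Next let $Y_0$ be the smoothing of $w^2=-(u-v)^2-(uv-1)^2$. Let $B$ consist of $u=\pm i$ and either $v=\pm2$ or $v=\pm i$. This gives $\{2V_1+S\}\{2S\}$ and $\{2S\}\{2S\}$. The map $(-u,-v)$, together with $(v,u)$ in the second case, generates a group of the required order, $2$ or $4$.

In both cases $\mathcal P$ is defined. Indeed, $Y_0$ is a minimal conic bundle with four singular fibers, so its real part realizes $w_2$. By [D, Corollary 3.2.2], a union $Q'$ of its spheres is characteristic in $Y_0/\mathrm{conj}$. The image of the curve $u=i$ is null-homologous there, and this curve contains exactly one point of each pair blown up. Hence its image together with $Q'$ is characteristic in $Y/\mathrm{conj}$. Lemma 2.1.1 now completes (2).

Finally, take a double covering of the ellipsoid, branched along a quadric section, whose real part lies over two polar caps. Let $B$ be the pull-back of two generic tangent planes at points near the equator. This gives $\{2S\}\{2S\}$. The caps and the planes can be interchanged independently. An exceptional curve $e$ over a tangency point has $e^2+e\cdot\bar e=-1$, while $e\cdot Q$ is even for every real union $Q$ of components of $B$. By 2.1.2, this is the class without $\mathcal P$. ∎

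## 4. Surfaces with a half $4S$

In this section $F_2=4S$ and $F_1=S_1$, $V_2$, $V_2+S$, $S$, or $\varnothing$.

### 4.1. The classes

By Comessatti's classification (see [Ko]), a rational surface $Y$ with $Y_{\mathbb R}=4S$ is obtained from a minimal surface $Y_0$ by blowing up conjugate pairs. Here $Y_0$ is a Del Pezzo surface of degree $2$ or a conic bundle with $K_0^2=0$, where $K_0=K_{Y_0}$. We speak of the *Del Pezzo* and the *conic* case. The congruence $e\cdot[Y_{\mathbb R}]\equiv e\cdot\bar e$ gives $[Y_{\mathbb R}]=0$ in the former and $[Y_{\mathbb R}]=K_0\ne0$ in the latter.

Let $W=\operatorname{Fix}\tau_2$. The type of $F_2$ in $E$ is $\mathrm{II}$ if and only if $[W]\neq0$. If $[W]=0$, the lifts of $G$ to the double covering of $X$ branched along $W$ form a group $\tilde G$ of order $8$. The lifts of $\tau_2$ have order $4$. The lifts of a free involution $\tau_j$ have order $2$ exactly when the covering descends, that is, when $F_2$ has type $\mathrm I_0$ in $X/\tau_j$. Removing a sphere of $F_1$ changes neither $[W]$ nor $\tilde G$.

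For $F_1=\varnothing$ there are four classes, with types $\mathrm I_0$ or $\mathrm I_u$ in $X/\tau_1$ and $X/\tau_3$. The form $\mathcal P$ is defined for $(\mathrm I_u,\mathrm I_u)$ only [D, 7.3]. The group $\tilde G$ is dihedral for $(\mathrm I_0,\mathrm I_0)$, quaternion for $(\mathrm I_u,\mathrm I_u)$, and abelian otherwise.

**4.1.1. Lemma.** *For each $F_1\ne\varnothing$ there is at most one Del Pezzo class and at most one conic class. One has $[W]\ne0$ only in the conic class with $F_1=V_2$.*

*Proof.* In each case the type of $F_2$ in $Y$ is determined by $K_Y^2=-\chi(F_1)$. By 1.4.1, it remains to find the type in $E$.

If $[W]=0$, the two lifts of $\tau_1$ are involutions. Their fixed sets lie over complementary unions $B',B''$ of components of $B$, and passing to the quotients gives $[Y_{\mathbb R}]=[B']=[B'']$. Conversely, such a relation implies $[W]=0$. If conjugation preserves $B'$, then $\tilde G$ is abelian and the type in $E$ is $\mathrm I_u$. Otherwise $\tilde G$ is dihedral and the type is $\mathrm I_0$.

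In the Del Pezzo case, $B'=\varnothing$ and the type is $\mathrm I_u$. Consider the conic case. If $F_1=V_2$, then $B$ is connected, so $[W]\ne0$. If $F_1=V_2+S$ or $S_1$, then $K_0$ is the class of a genus one component of $B$, and the type is $\mathrm I_u$ or $\mathrm I_0$, respectively. If $F_1=S$, removing it shows that $[W]=0$. Then $B'$ is one of the two conjugate components of $B$, and the type is $\mathrm I_0$. ∎

### 4.2. The groups

**4.2.1. Proposition.** *If $F_1\ne\varnothing$, both classes exist, and $\operatorname{Mon}E$ is as follows.*

| $F_1$ | Del Pezzo | Conic |
|---|---|---|
| $S_1$ or $V_2$ | $\mathfrak S_4$ | $D_8=\operatorname{Aut}\mathcal P$ |
| $V_2+S$ | $\mathfrak S_3$ | $\langle(13),(24)\rangle$ |
| $S$ | $\mathfrak S_4$ | $\langle(12)(34),(13)(24)\rangle$ |

*If $F_1=\varnothing$, the group is $D_8$ when the two types agree and $\mathfrak S_4$ when they differ.*

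*Proof.* For $F_1=S_1$, $V_2$, or $\varnothing$, there is a class having $\mathcal P$, with quarters $(2S)(2S)$ [D, Table 4]. Its group lies in $D_8$.

*Case 1: $F_1=S_1$.* Use 3.1 with $L'=\bar L$ generic. On the plane, every permutation of the base points is projective and the choices of $L$ form a connected set, so we get $\mathfrak S_4$. Hence $\mathcal P$ is defined on the conic class. Family (c) of 3.2 with the lines $t=\pm i$ gives $D_8$.

*Case 2: $F_1=V_2+S$.* In models (b) and (d) one has $\mathcal P(w_1)=2$, so $g_1/g_2$ has degree $\pm2$ on $L'_{\mathbb R}$. Its critical values are therefore imaginary, and up to conjugation there is a unique member $g$ tangent to $L'$. With this $g$, the line $L'$ contributes $S$ instead of $V_2$. The symmetries preserving $L'$ give $\mathfrak S_3$ and $\langle(13),(24)\rangle$.

Conversely, shift the fiber $B_\infty$ of 2.2 slightly towards $B_0$, along the arc with empty real fibers. This canonically produces the $M$-surface (b) or (d) with one $V_2$ distinguished. By 3.2, the stabilizer of that component has order $6$ or $4$.

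*Case 3: $F_1=V_2$.* Removing the sphere of $F_1$ from either class of Case 2 gives $[W]=0$, hence the Del Pezzo class. Its group contains $\mathfrak S_3$ and a subgroup of order $4$, so it is $\mathfrak S_4$. Thus the conic class has $\mathcal P$, and it remains to find a $4$-cycle and a transposition for it.

Blow up a conjugate pair on each of four real fibers $u=u_j$ of $\mathbb P^1\times\Gamma$. The proper transforms $R_j$ of the fibers will be contracted to solitary nodes. Suppose that a real curve $D\in|-K|$, smooth or a polygon, has normal bundle of order $2$. Then $|2D|$ is a pencil of genus one, and we take for $B$ a real member close to $2D$. Its equation is positive on each $R_j\not\subset D$.

First let $D=\mathbb C/(\mathbb Z+i\mathbb Z)$ with the real structure $z\mapsto\bar z+\frac12$. The divisor classes $H_1,H_2$ of degree $2$ with sums $0$ and $\frac14+\frac i2$ are invariant, and only $H_1$ contains real divisors. They embed $D$ in $\mathbb P^1\times\Gamma$. Blow up the points of $D$ on any four real fibers $p(u)=0$. The normal bundle $2H_2-2H_1$ has order $2$. We may take $\beta|_D=\varepsilon p^2\vartheta$, where $\vartheta$ is a fixed real trivialization of $4H_2-4H_1$. Moving the $u_j$ cyclically returns $p^2$ to itself and gives a $4$-cycle.

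Now let $D=\{u=\infty\}\cup\{x_0=ux_1\}$. Blow up its points over $u=0,\pm1$ and the pair $ax_0+bx_2=0$ on the fiber $u=\infty$. As $(a:b)$ runs over $\mathbb{RP}^1$, the normal bundle runs over the unit circle in $\operatorname{Pic}^0D=\mathbb C^*$. Choose it to be $-1$. Exactly one side of $2D$ in the pencil gives $\beta>0$ on the remaining curve $R_j\subset D$. Hence $(u,x_1)\mapsto(-u,-x_1)$ gives an element of $\operatorname{Mon}E$, and it is a transposition.

*Case 4: $F_1=S$.* Use 3.1 with $L'=\bar L$ and $L$ tangent to $g$. On the plane, only finitely many tangents to each $g$ are excluded. The pairs $(g,L)$ thus form a connected set up to conjugation, and we get $\mathfrak S_4$. On the hyperboloid with real part $|u|=|t|=1$, take $g=t(1+u^2)-u^2$ and $L=\{t=0\}$. The maps $(-u,t)$ and $(1/u,1/t)$ generate the stated group of order $4$.

We show that the conic class has no more monodromy. Here $Y\to Y_0$ contracts one pair $e,\bar e$. The real classes are spanned by $K_0$, $e+\bar e$, and the fiber $f$. Among them, $x^2=0$, $x\cdot K_Y=-2$, and $x\cdot f\ge0$ force $x=f$. So the conic bundle $u$ is unique, and the spheres are cyclically ordered up to reversal. It suffices to find a canonical alternating coloring of the four gaps between their projections.

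Write $B=B_1+\bar B_1$ and $B_1=-K_Y+\alpha$. Then $\bar\alpha=-\alpha$ and $\alpha^2=-2$. Since $[B_1]=K_0$ by the proof of 4.1.1, we have $\alpha\equiv e+\bar e\pmod 2$. Hence $\alpha=\pm(e-\bar e)$, say $B_1=-K_0-2e$. On $Y_0$, the curves $B_1,\bar B_1$ are thus singular members $t=0,\infty$ of an anticanonical pencil, whose real members we take to be $|t|=1$.

The map $(u,t)$ is a double covering. Its branch curve $P$ covers the $u$-line twice, with eight real branch points, so $P\smallsetminus P_{\mathbb R}$ consists of two sheets. Let $P^+$ be the sheet containing the singular point of $B_1$. Color a gap by the sign of $\log|t|$ on $P^+$ over it. The colors alternate: in a real coordinate on the pencil, the equation of $P$ has negative leading coefficient over each gap, and the imaginary square root of its discriminant changes sign from one gap to the next.

The coloring is unchanged by $B_1\leftrightarrow\bar B_1$ and is locally constant in families. There is at most one other contraction $Y\to Y_0$. It exists when $e,\bar e$ lie in different fibers, say $u=0,\infty$ with real circle $|u|=1$, and it contracts the other components $e',\bar e'$. This replaces $t$ with $t/u^2$, and the marked point $P\cap e$ with $P\cap\bar e'$. These two points lie on the same sheet, because both conjugation and the hyperelliptic involution interchange the sheets. Hence the coloring is canonical.

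*Case 5: $F_1=\varnothing$.* Removing $F_1$ from the Del Pezzo class of Case 4 gives $\mathfrak S_4$ for one class with $\tilde G$ abelian. Interchanging $\tau_1$ and $\tau_3$ gives the other.

For the dihedral class, apply 1.2 to the part $F_2$ and take a grid $p(\xi)q(\eta)=0$ on $\Gamma\times\Gamma$. The covering branched along $W$ is $w^4=p/q$, with $w$ in the real bundle $\mathcal O(1,-1)$. All lifts $w\mapsto\lambda\bar w$, $|\lambda|=1$, of the conjugation are involutions, so $\tilde G$ is dihedral. Moving the fibers and interchanging the factors gives $D_8$. The group is no larger, since the two quadruples of parallel fibers are the only unions of components of $B$ characteristic in $Y$.

For the quaternion class, use a Horikawa model $z^2=-g_1^2-g_2^2$, with
$$\tau_2(x,y,z)=(\bar x,1/\bar y,\bar z),\qquad\tau_3(x,y,z)=(-x,-y,-z).$$
Here $g_2=x-1/x-y-1/y$, and $g_1$ is a small $\tau_2$-real combination of $1,(xy)^{\pm1},(x/y)^{\pm1}$. The elliptic curve $g_2=0$ has quotient $\mathbb P^1$ by $\tau_3$, and its two real circles both map onto $\mathbb{RP}^1$. The functions $g_1$ cut out the complete system of degree $4$ on the quotient. Any four points of $\mathbb{RP}^1$ therefore give a surface with four contracted spheres. Moving them cyclically and applying $y\mapsto1/y$ gives $D_8$.

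The covering branched along $W$ is $\zeta^2=xy(g_1+ig_2)$. The lifts $\zeta\mapsto ixyz/\zeta$ of $\tau_3$ and $\zeta\mapsto\bar\zeta/\bar y$ of $\tau_1$ both square to $\zeta\mapsto-\zeta$. So $\tilde G$ is quaternion. ∎

## 5. Surfaces with two projective planes

### 5.1. A normal form

Let $E_{\mathbb R}=2V_1+4S$. Flip both components $V_1$ to $F_3$ and apply 1.2 to that part. We obtain a pair with $Y_{\mathbb R}=4S$ and $B=B_1+B_2$, where the $B_i$ are real $(-4)$-curves. Contract the four spheres by 1.3.1.

**5.1.1. Lemma.** *The resulting surface is birational to*
$$w^2=v(au^2+bu+c),\qquad\mathrm{conj}(u,v,w)=(\bar u,1/\bar v,\bar w/\bar v),$$
*with $B_1=\{u=0\}$ and $B_2=\{u=\infty\}$. Here $a,b,c$ are Laurent polynomials in $v$ of degrees at most $1,2,1$. They are real on $|v|=1$, and $a,c<0$ there. The halves are $u>0$ and $u<0$. The coefficients are unique up to positive rescaling of $u$ and $w$ and the substitutions $v\mapsto e^{i\phi}v^{\pm1}$.*

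*Proof.* First consider $Y$ before the contraction. In the Del Pezzo case of 4.1, the image of $B_i$ would be a rational anticanonical curve. Its only singular point would be real, whereas only imaginary points are blown up. So $Y$ is a conic bundle blown up at one pair $e,\bar e$. Neither $B_i$ lies in a fiber, and $B_i^2=-4$ gives, up to order,
$$B_1=-K_0-f,\qquad B_2=-K_0+f-2e-2\bar e.$$
The class $H=f-K_Y$ is orthogonal to $B_1,B_2$, and these three span the real classes over $\mathbb Q$. In particular, $f$ is canonical.

Transport these classes to the minimal resolution of the nodal surface. A real ample class of the nodal surface is proportional to $H-\varepsilon_1B_1-\varepsilon_2B_2$ with $\varepsilon_i>0$. Hence $H\cdot C>0$ for every curve $C$ other than the $B_i$ and the curves over the nodes. It follows that $f=H+K_Y$ is still nef, and that the only $(-2)$-curves in its fibers are those over the nodes. As $e$ is orthogonal to them, $e+e'$ with $e'=f-e$ is still an imaginary singular fiber. Place it at $v=0$.

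Contract $e'$ and $\bar e$ over $\mathbb C$. The $B_i$ become disjoint anticanonical curves $t=0,\infty$, singular over $v=0,\infty$. The surface is then given by $\tilde w^2=A_2t^2+A_1t+A_0$, where the $A_j(v)$ are quartics, $v^2$ divides $A_0$, and $\deg A_2\le2$. Put $t=uv$ and $\tilde w=vw$. The divisor of $u$ is real, so after rescaling we get the stated form. Finally, $\beta^{-1}$ is proportional to $(du\wedge dv/w)^2/uv$, so the sign of $\beta$ may be taken to be that of $u$. ∎

The steps can be reversed. Any such equation with $\deg b=2$, whose discriminant has only simple zeros apart from double zeros at solitary nodes, defines a pair $(Y,B)$ with $B/\mathrm{conj}=2V_1$.

### 5.2. The groups

Let $\nu$ denote the transposition of the two components $V_1$.

**5.2.1. Proposition.** *Let both components $V_1$ lie in one half. There is one class $\{4S\}\{\varnothing\}+2V_1$, with group $\langle(13),(24)\nu\rangle$, and one class $\{3S\}\{S\}+2V_1$, with group $\langle(13)\rangle$. There are two classes $\{2S\}\{2S\}+2V_1$, with groups $\operatorname{Sym}E$ and $\langle\nu\rangle$.*

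*Proof.* On the unit circle, $4ac-b^2=d^2$, where $d$ is real of degree $2$ with four simple zeros $v_k=e^{i\theta_k}$. Since $b^2+d^2$ has degree at most $2$, comparison of its two highest coefficients shows that $h=b+id$ is a quadratic polynomial in $v$ for one choice of the sign of $d$. As $4ac=|h|^2$, we can normalize
$$h=(v-\alpha_1)(v-\alpha_2),\quad b=\operatorname{Re}h,\quad a=-\tfrac12|v-\alpha_1|^2,\quad c=-\tfrac12|v-\alpha_2|^2.$$
The remaining substitutions are $v\mapsto\pm v^{\pm1}$. The transposition $\nu$ interchanges $\alpha_1$ and $\alpha_2$. The half of the $k$-th sphere is the sign of the real number $h_k=h(v_k)\ne0$.

The equation $\operatorname{Im}h=0$ gives $\prod v_k=-1$ and $\sum v_k=\alpha_1+\alpha_2$. Conversely, any four distinct points of the circle with product $-1$ determine $h$ up to a real additive constant. We may arrange that
$$\theta_1<\dots<\theta_4<\theta_1+2\pi,\qquad\sum\theta_k=3\pi.$$
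There are four such numberings, permuted by $\langle(13),(24)\rangle$. For $\{i,j,k,l\}=\{1,2,3,4\}$ we have
$$h_i-h_j=-(v_i-v_j)(v_k+v_l)=4\sin\frac{\theta_j-\theta_i}2\cos\frac{\theta_k-\theta_l}2.$$
Thus each inequality $h_i>h_j$ is linear in the angles. For a fixed set $N=\{k:h_k<0\}$, the angles range over a convex set and the constant over an interval. So the space of polynomials $h$ is contractible or empty. Interchanging the halves, assume that $|N|\le2$. The sets $\{1\}$, $\{3\}$, $\{1,3\}$ do not occur, since they would require two of the four arcs to be longer than $\pi$.

If $\alpha_1=\alpha_2$, the $v_k$ lie on the horizontal and vertical lines through this root, so $|N|=2$. For $|N|\le1$ the roots can therefore be ordered continuously over the whole space.

- For $N=\varnothing$, take $h=v^2+2$. The substitution $v\mapsto-1/v$ gives $(13)$, and $v\mapsto1/v$ gives $(24)\nu$.
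- The sets $N=\{2\}$ and $\{4\}$ are equivalent, with stabilizer $\langle(13)\rangle$. The curve $h(S^1)$ crosses the negative axis once. Hence exactly one root is inside the circle, and the roots are not interchanged.
- The set $N=\{2,4\}$ has the full stabilizer. It occurs for $h=v^2$, where $u\mapsto1/u$ realizes $\nu$.
- The four pairs of adjacent indices are permuted freely. Such a pair occurs for $\alpha_1=\alpha_2=0.9(1+i)$, where $\nu$ is again realized. ∎

**5.2.2. Proposition.** *If $E_{\mathbb R}=2V_1+3S$ and $\mathcal P$ is not defined, then $\operatorname{Mon}E=\operatorname{Sym}E$.*

*Proof.* By 1.3.2, we may keep both components $V_1$ in one part. Then $\operatorname{Aut}\mathcal P\ne\operatorname{Sym}E$ for the class having $\mathcal P$. So it suffices to find one surface with the full group for each distribution of the spheres. For $\{2S\}\{S\}$, remove a sphere from the class with the full group in 5.2.1.

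For $\{3S\}\{\varnothing\}$, use the normal form with
$$a=-|1-\varepsilon(\eta+1)v|^2,\qquad c=-|1-\varepsilon(\eta-1)v|^2,\qquad|\eta|=\tfrac12,$$
and let $b$ be the part of degree $\le2$ of the Fourier series of $2\sqrt{ac}$. The binomial expansion gives
$$b-2\sqrt{ac}=2\varepsilon^3\operatorname{Re}(\eta v^3)+O(\varepsilon^4).$$
For small $\varepsilon>0$ we get three spheres, all in $u>0$. A full turn of $\eta$ permutes them cyclically. For real $\eta$, the map $v\mapsto1/v$ transposes two of them. Both operations fix the $B_i$. The map $(1/u,-v)$, followed by a half-turn of $\eta$, interchanges the $B_i$. ∎

## 6. The monodromy groups

### 6.1. Surfaces with Pontrjagin–Viro form

**6.1.1. Theorem.** *Let $E$ be a real Enriques surface of elliptic or parabolic type on which $\mathcal P$ is defined. Then $\operatorname{Mon}E=\operatorname{Aut}\mathcal P$, with exactly the following exceptions.*

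1. *In the nine classes $\{V_2+3S\}\{\varnothing\}+2V_1$, the index is $2$. The group is $\langle(13)\nu\rangle$ if the components $V_1$ lie in one half, and it is trivial otherwise.*
2. *In the class $\{V_2+4S\}\{V_2\}$, the group is trivial and the index is $4$.*

*Proof.* The exceptional groups are given by 2.2.1 and 1.3.2. By [D, Table 2] and $(*)$, there are nine classes in (1). The order of $\operatorname{Aut}\mathcal P$ in them is $4$ or $2$, according to whether the components $V_1$ lie in one half or not. In (2) the order is $4$.

The other $M$-surfaces are covered by 3.2.1. The nonmaximal surfaces are listed in [D, Table 4]. Those with a half $4S$ are covered by 4.2.1, the surface $\{V_2+4S\}\{\varnothing\}$ by 2.2.1(4), and the rest by 3.3.1. ∎

### 6.2. Other surfaces

**6.2.1. Theorem.** *Let $E$ be a real Enriques surface of elliptic or parabolic type on which $\mathcal P$ is not defined. Then $\operatorname{Mon}E=\operatorname{Sym}E$, with exactly the exceptions in Table 2. The numbers there refer to the spheres of the half written first. If the two components $V_1$ lie in different halves, the elements involving $\nu$ are omitted.*

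**Table 2.** Exceptional surfaces without Pontrjagin–Viro form

| Real part | Class | $\operatorname{Mon}E$ |
|---|---|---|
| $\{4S\}\{\varnothing\}+2V_1$ | | $\langle(13),(24)\nu\rangle$ |
| $\{3S\}\{S\}+2V_1$ | | $\langle(13)\rangle$ |
| $\{2S\}\{2S\}+2V_1$ | adjacent pair, see 5.2.1 | $\langle\nu\rangle$ |
| $\{V_2+2S\}\{\varnothing\}+2V_1$ | | $\langle(12)\nu\rangle$ |
| $\{V_2+3S\}\{V_2\}$ | | $\langle(13)\rangle$ |
| $\{V_2+4S\}\{S\}$ | | $\langle(13)\rangle$ |
| $\{V_2+4S\}\{\varnothing\}$ | | $\langle(13),(24)\rangle$ |
| $\{4S\}\{V_2+S\}$ | Del Pezzo | $\mathfrak S_3$ |
| $\{4S\}\{V_2+S\}$ | conic | $\langle(13),(24)\rangle$ |
| $\{4S\}\{S\}$ | conic | $\langle(12)(34),(13)(24)\rangle$ |
| $\{4S\}\{\varnothing\}$ | $(\mathrm I_0,\mathrm I_0)$ | $D_8$ |

*Proof.* All rows but the fourth and fifth are contained in 5.2.1, 2.2.1, and 4.2.1, combined with 1.3.2. For $\{V_2+2V_1+2S\}\{\varnothing\}$ and $\{V_2+3S\}\{V_2\}$, the chain of 2.2 allows at most the reversal. It is realized by removing the middle sphere in 2.2.1(1), respectively the sphere of the second half in Case 4 of 3.2.1.

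Propositions 3.3.1, 4.2.1, 5.2.1, and 5.2.2 cover the other classes that are not determined by their halves, except $\{S_1\}\{S_1\}$, where $\operatorname{Sym}E$ is trivial. For each remaining decomposition it suffices to find one surface with $\operatorname{Mon}E=\operatorname{Sym}E$. We have such surfaces for:

- $4V_1+S$ and $2V_1+3S$, by 3.3.1 and 5.2.2;
- $\{V_2+S\}\{2S\}+2V_1$, by row 5 of Table 1;
- $\{V_2+2S\}\{V_2+S\}$, by removing the middle sphere in Case 4 of 3.2.1;
- $\{V_2+3S\}\{S\}$ and $\{V_2+3S\}\{S_1\}$, by 2.2.1(3);
- $\{S\}\{4S\}$ and $\{S_1\}\{4S\}$, by 4.2.1;
- $\{V_2+S\}\{3S\}$, by removing the sphere fixed by $\mathfrak S_3$ in 4.2.1;
- $\{2V_2\}\{kS\}$ with $k\le3$, by removing directly in model (b) the central node and any of the others.

By 1.3.2, the equality persists when spheres are removed. By 1.4.1, every remaining decomposition is obtained in this way. ∎
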